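\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{{\bf Exact values and linear bounds for zero-sum problems of new types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Z.-W. Sun's constant $w_r(n)$ is the least length that forces a sequence of
vectors in $\Z^r\setminus n\Z^r$ to have a subsequence with sum in
$n\Z^r\setminus n^2\Z^r$, and $s_r(n)$ is its analogue for subsequences of
length $n$. Li, Ling, Sun and Zhu asked whether $w_r(n)=2r(n-1)+1$ always
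holds. We prove this equality for every prime power $n$ in every rank, for
every $n$ in rank two, and for all but finitely many $n$ in each fixed rank.
In particular, Sun's conjecture $w_2(n)=4n-3$ is \emph{true for all} $n\ge2$.
The main tool is a sharp lower bound for the number of subsequence sums,
obtained by ordering the terms at random. Using a recent bound of Wang for the
Davenport constant, we also show that $w_r(n)<\frac{15}{2}rn$ for all $r$ and
$n$. Finally, we prove that $s_r(n)$ grows linearly in $n$ for each fixed $r$.
\end{abstract}

\section{Introduction}

Throughout this paper, $r\ge1$ and $n\ge2$ are integers, $\Z_n=\Z/n\Z$, and
$\F_p$ is the field of prime order $p$. All groups are abelian, and the
\emph{rank} of a finite group is the least size of a generating set.
A sequence $S$ is a finite indexed family, and its subsequences are given by
index sets, possibly empty. We denote its length by $|S|$, its sum by
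$\sigma(S)$, and the set of sums of all its subsequences by $\Sigma(S)$, so that
$0\in\Sigma(S)$. The notation $S=JC$ means that $S$ is partitioned into the
subsequences $J$ and $C$.

The Davenport constant $D(\Z_n^r)$ is the least length that forces a sequence
over $\Z_n^r$ to have a nonempty zero-sum subsequence. Requiring this
subsequence to have $n$ terms gives the Erd\H{o}s-Ginzburg-Ziv constant
$s(\Z_n^r)$. Reiher~\cite{R07} proved that $s(\Z_n^2)=4n-3$. In general,
Harborth~\cite{H73} and Alon and Dubiner~\cite{AD95}, respectively, gave the
lower and upper bounds
\begin{equation}\label{eq:egz}
 2^r(n-1)+1\le s(\Z_n^r)\le M_rn,
\end{equation}
where the integer $M_r$ depends only on $r$. The classical estimate
$D(\Z_n^r)\le n(1+(r-1)\ln n)$ of van Emde Boas and Kruyswijk~\cite{EK69} was
recently sharpened by Wang~\cite{W26}, who proved
\begin{equation}\label{eq:wang}
 D(\Z_n^r)\le\tfrac{16}{5}\,rn.
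\end{equation}

Gao et al.~\cite{GHJLW25} asked for sums of integers that are divisible by a
prime $p$ but not by $p^2$; see \cite{GJLLY26,GJM26,L26} for later work in rank
one. Sun~\cite{S26} extended the question to all ranks and moduli under the name
\emph{zero-sum problems of new types}. A sequence $A$ in $\Z^r$ is
\emph{admissible} if none of its terms is zero modulo $n$. The constant $w_r(n)$
is the least $N$ for which every admissible sequence of length $N$ has a
subsequence $B$ with
\begin{equation}\label{eq:required}
 \sigma(B)\equiv\mathbf0\pmod n
 \quad\text{and}\quad
 \sigma(B)\not\equiv\mathbf0\pmod{n^2},
\end{equation}
and $s_r(n)$ is defined in the same way with the extra condition $|B|=n$.
As in~\cite{LLSZ26}, an admissible sequence with no subsequence
satisfying~\eqref{eq:required} is called \emph{$w$-bad} (modulo $n$).

Sun proved $w_1(n)=2n-1$, conjectured that $w_2(n)=4n-3$ for all $n\ge2$
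\cite[Conjecture~1.1(ii)]{S26}, and asked whether $w_r(n)=s(\Z_n^r)$.
Li, Ling, Sun and Zhu~\cite[Lemma~3.1]{LLSZ26} observed that
\begin{equation}\label{eq:lower}
 w_r(n)\ge2r(n-1)+1.
\end{equation}
Indeed, if we take $n-1$ copies of each standard basis vector and of its
negative, then all coordinates of all subsequence sums lie strictly between $-n$
and $n$. They proved equality in~\eqref{eq:lower} for $n=2$, and for $r=2$ and
$n=2^k3^\ell p$ with $p$ prime \cite[Theorem~1.2]{LLSZ26}. They then asked
whether equality always holds \cite[Question~3.1]{LLSZ26}.

Our first main result gives equality in three ranges, the first two of which
contain the cases proved in~\cite{LLSZ26}.

\begin{theorem}\label{thm:exact}
We have
$$w_r(n)=2r(n-1)+1$$
in each of the following cases.
\begin{enumerate}
\item[(i)] The rank $r\ge1$ is arbitrary and $n$ is a prime power.
\item[(ii)] The rank is $r=2$ and $n\ge2$ is arbitrary.
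\item[(iii)] The rank $r\ge1$ is arbitrary and $n\ge N_r$, where $N_r$ depends
only on $r$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:exact} compares with earlier work as follows.
\begin{itemize}
\item Part (ii) settles Sun's rank-two conjecture. The smallest moduli left open
in~\cite{LLSZ26} were $25$ and $35$. The subsequent theorem of Yang and
Lei~\cite{YL26} on reduced sequences, combined with \cite[Lemma~4.1]{LLSZ26},
gives another proof for prime moduli.
\item To our knowledge, no value of $w_r(n)$ with $r\ge3$ and $n\ge3$ was known.
Parts (i) and (iii) leave only finitely many cases of
\cite[Question~3.1]{LLSZ26} open in each rank.
\end{itemize}
\end{remark}

Our second main result shows that \eqref{eq:lower} is always sharp up to an
absolute constant.

\begin{theorem}\label{thm:uniform}
For all $r\ge1$ and $n\ge2$, we have
\begin{equation}\label{eq:uniform}
 w_r(n)<\tfrac54D(\Z_n^r)+\tfrac72r(n-1)<\tfrac{15}{2}\,rn.
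\end{equation}
Moreover, $w_r(n)/s(\Z_n^r)<9r/2^r$, and hence $w_r(n)<s(\Z_n^r)$ whenever
$r\ge6$.
\end{theorem}

\begin{remark}
The upper bound in \cite[Theorem~1.3]{LLSZ26} has order $n(r\log n)^2$. It
gives $w_r(n)/s(\Z_n^r)=O_n(r^2/2^r)$, and it yields $w_r(n)<s(\Z_n^r)$ for
$n\ge3$ once $r\ge4\log_2(1+\log_2n)+4$. In Theorem~\ref{thm:uniform}, neither
the bound on the ratio nor the threshold depends on $n$. Wang's
bound~\eqref{eq:wang} is used only for the second inequality
in~\eqref{eq:uniform} and its consequences.
\end{remark}

Our third main result is a by-product of the proof of
Theorem~\ref{thm:exact}(iii).

\begin{theorem}\label{thm:fixed}
For each $r\ge1$, there is a constant $\gamma_r$ such that
$s_r(n)\le\gamma_r(n-1)+1$ for all $n\ge2$. If $n$ is a power of $2$, then
$s_r(n)\le2^{r+1}(n-1)+1$.
\end{theorem}

\begin{remark}
Sun's upper bound \cite[Theorem~1.3]{S26} is $s_r(n)\le n(n^r-1)+1$ for $n>2$.
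By Theorem~\ref{thm:fixed}, the lower bound $s_r(n)\ge(2^{r+1}-2)(n-1)+1$ of
\cite[Theorem~1.1]{LLSZ26} has the correct order in $n$, and it is within
$2(n-1)$ of the true value when $n$ is a power of $2$.
\end{remark}

Section~\ref{sec:exact} establishes the bound on subsequence sums and proves the
three parts of Theorem~\ref{thm:exact}. Theorems~\ref{thm:uniform}
and~\ref{thm:fixed} are deduced in Sections~\ref{sec:uniform}
and~\ref{sec:fixed}.

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

In view of~\eqref{eq:lower}, we must show that a $w$-bad sequence $A$ has at
most $2r(n-1)$ terms. Let a bar denote reduction modulo $n$. We first prove, for
all $r$ and $n$, that $|C|\le r(n-1)$ whenever $A=JC$ and
$-\Sigma(\overline C)\subseteq\Sigma(\overline J)$. The remaining subsections
are concerned with finding such a partition with $|J|\le r(n-1)$.

\subsection{Subsequence sums of coset-free sequences}

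We call a sequence $C$ over a finite group \emph{coset-free} if, for every term
$z$ of $C$, the set $\Sigma(C\setminus z)$ contains no coset of
$\langle z\rangle$. A coset-free sequence has no zero term, and its subsequences
are coset-free. The link with $w$-bad sequences is the following lemma, which is
the argument of \cite[Lemma~3.2(i)]{LLSZ26} stated for an arbitrary
homomorphism.

\begin{lemma}\label{lem:loop}
Let $\varphi:\Gamma\to G$ be a homomorphism with $nG=0$. Let $JC$ be a sequence
over $\Gamma$ that has no subsequence sum in $\ker\varphi\setminus\{0\}$ and
satisfies $-\varphi(\Sigma(C))\subseteq\varphi(\Sigma(J))$. If $z$ is a term of
$C$ and $\varphi(\Sigma(C\setminus z))$ contains a coset of
$\langle\varphi(z)\rangle$, then $nz=0$.
\end{lemma}
\begin{proof}
Let $P,P'$ be subsequences of $C$ with
$\varphi(\sigma(P))=\varphi(\sigma(P'))$. For some subsequence $R$ of $J$, both
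$\sigma(PR)$ and $\sigma(P'R)$ lie in $\ker\varphi$. Both sums therefore vanish,
and $\sigma(P)=\sigma(P')$.

Now choose $g\in G$ and subsequences $P_j$ of $C\setminus z$, for $j\in\Z_n$,
with $\varphi(\sigma(P_j))=g+j\varphi(z)$. Comparing $P_{j+1}$ with $P_jz$ gives
$\sigma(P_{j+1})=\sigma(P_j)+z$. Summing over $j\in\Z_n$, we obtain $nz=0$.
\end{proof}

We shall count the subsequence sums of a coset-free sequence by adding its terms
in a random order. This kind of averaging is familiar from Radhakrishnan's proof
of Br\'egman's theorem~\cite{R97}. The inequality needed here is the following.

\begin{lemma}\label{lem:random}
Let $I$ be a finite set, and let $\mu$ be a function from the subsets of $I$ to
$\{0,\ldots,n-2\}$ with $\mu(U\cup U')\ge\mu(U)+\mu(U')$ for disjoint $U,U'$.
Let $z\notin I$, order $I\cup\{z\}$ uniformly at random, and let $U$ be the set
of elements preceding $z$. Then
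$$
 \E\ln\frac{\mu(U)+2}{\mu(U)+1}\ge\frac{\ln n}{n-1}.
$$
\end{lemma}
\begin{proof}
The case $n=2$ is trivial, so let $n\ge3$. The function $\mu$ is monotone and
$\mu(\varnothing)=0$. Put $N=|I|+1$. For an ordering $\pi$ of $I$ and $i\ge1$,
let $\tau_i(\pi)$ be the length of the shortest initial segment of $\pi$ on
which $\mu\ge i$, with $\tau_i(\pi)=N$ if there is none. Since $|U|$ is uniform
on $\{0,\ldots,N-1\}$ and independent of the induced ordering of $I$, we have
$$
 \alpha_i:=\Pr(\mu(U)<i)=\frac{\E\,\tau_i}{N},
 \qquad\text{and}\qquad\alpha_{n-1}=1.
$$

We claim that $\alpha_{i+j}\le\alpha_i+\alpha_j$ for all $i,j\ge1$. Let $\pi^*$
be the reverse of $\pi$. Let $\pi'$ be obtained from $\pi$ by keeping the first
$\tau_i(\pi)$ elements in place and reversing the rest, with $\pi'=\pi$ if
$\tau_i(\pi)=N$. As $\tau_i(\pi')=\tau_i(\pi)$, the map $\pi\mapsto\pi'$ is an
involution. Moreover,
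\begin{equation}\label{eq:hitting}
 \tau_{i+j}(\pi')\le\tau_i(\pi)+\tau_j(\pi^*).
\end{equation}
This is clear if the right side is at least $N$. Otherwise, the first
$\tau_i(\pi)$ and the last $\tau_j(\pi^*)$ elements of $\pi$ form disjoint sets,
and their union is an initial segment of $\pi'$ on which $\mu\ge i+j$.
Averaging~\eqref{eq:hitting} over $\pi$ proves the claim.

Put $\beta_j=\alpha_1+\cdots+\alpha_j$. Summing
$\alpha_{j+1}\le\alpha_i+\alpha_{j+1-i}$ over $1\le i\le j$ gives
$j\alpha_{j+1}\le2\beta_j$. It follows that $\beta_j/(j(j+1))$ is nonincreasing
in $j$, and that $\beta_{n-2}\ge(n-2)/2$. Let $\xi$ be uniform on
$\{0,\ldots,n-2\}$, and write $x^+=\max(x,0)$. For $1\le j\le n-2$, we obtain
$$
 \E(j-\mu(U))^+=\beta_j\ge\frac{j(j+1)}{2(n-1)}=\E(j-\xi)^+.
$$
The function $f(x)=\ln\frac{x+2}{x+1}$ is convex and decreasing. On
$\{0,\ldots,n-2\}$, it is therefore a constant plus a nonnegative combination of
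the functions $(j-x)^+$ with $1\le j\le n-2$. Hence
$\E f(\mu(U))\ge\E f(\xi)=(\ln n)/(n-1)$.
\end{proof}

\begin{theorem}\label{thm:sums}
Let $G$ be a finite group with $nG=0$. Every coset-free sequence $C$ over $G$
satisfies
$$
 |\Sigma(C)|\ge n^{|C|/(n-1)}.
$$
\end{theorem}
\begin{proof}
For a term $z$ of $C$ and a subsequence $U$ of $C\setminus z$, let $\mu_z(U)$ be
the largest $k$ such that $\Sigma(U)$ contains $g,g+z,\ldots,g+kz$ for some $g$.
Since $C$ is coset-free and $nz=0$, we have $0\le\mu_z(U)\le n-2$. For disjoint
$U,U'$, the identity $\Sigma(UU')=\Sigma(U)+\Sigma(U')$ gives
$\mu_z(UU')\ge\mu_z(U)+\mu_z(U')$.

The set $\Sigma(U)$ contains no coset of $\langle z\rangle$, so it is a disjoint
union of maximal progressions with difference $z$. Each of them has at most
$\mu_z(U)+1$ elements, and each contributes its own element to
$(\Sigma(U)+z)\setminus\Sigma(U)$. Thus
$$
 \frac{|\Sigma(Uz)|}{|\Sigma(U)|}\ge\frac{\mu_z(U)+2}{\mu_z(U)+1}.
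$$
Order $C$ uniformly at random, and let $U_z$ consist of the terms preceding $z$.
Multiplying these inequalities along the ordering and applying
Lemma~\ref{lem:random} to each term, we get
\[
 \ln|\Sigma(C)|\ge\sum_z\E\ln\frac{\mu_z(U_z)+2}{\mu_z(U_z)+1}
 \ge|C|\,\frac{\ln n}{n-1}.\qedhere
\]
\end{proof}

Equality holds in Theorem~\ref{thm:sums} for $n-1$ copies of a basis of
$\Z_n^r$.

\begin{corollary}\label{cor:half}
If $JC$ is a $w$-bad sequence in $\Z^r$ with
$-\Sigma(\overline C)\subseteq\Sigma(\overline J)$, then $\overline C$ is
coset-free and $|C|\le r(n-1)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:loop} to the reduction map $\Z_{n^2}^r\to\Z_n^r$. By
admissibility, no term is killed by $n$ in $\Z_{n^2}^r$, so $\overline C$ is
coset-free. Theorem~\ref{thm:sums} now gives $n^{|C|/(n-1)}\le n^r$.
\end{proof}

\subsection{The group algebra and the proof of Theorem~\ref{thm:exact}(i)}

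Let $q$ be a power of a prime $p$, and let $G=\Z_q^r$ have standard basis
$e_1,\ldots,e_r$. Write $X^g$, for $g\in G$, for the basis elements of the group
algebra $\F_p[G]$. For a sequence $S=g_1\cdots g_k$ over $G$, put
$\Pi(S)=\prod_{i=1}^k(1-X^{g_i})$. The support of $\Pi(S)$ is contained in
$\Sigma(S)$. With $y_j=1-X^{e_j}$, we have
$\F_p[G]=\F_p[y_1,\ldots,y_r]/(y_1^q,\ldots,y_r^q)$, and each $1-X^g$ lies in the
ideal $(y_1,\ldots,y_r)$. This gives Olson's observation~\cite{O69} that
\begin{equation}\label{eq:olson}
 \Pi(S)\ne0\ \Longrightarrow\ |S|\le r(q-1).
\end{equation}
A nonzero translation-invariant element of $\F_p[G]$ has full support. Hence
\begin{equation}\label{eq:invariant}
 \Pi(S)\ne0\text{ and }\Pi(Sg)=0\text{ for all $g$ in a generating set}
 \ \Longrightarrow\ \Sigma(S)=G.
\end{equation}

The next lemma is a group algebra form of a principle of Chang and
Fang~\cite{CF25}: the support of a nonzero function on the Boolean cube shatters
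the complement of any of its monomials of maximum degree.

\begin{lemma}\label{lem:split}
Every sequence $S$ over $\Z_q^r$ has a partition $S=JC$ with $\Pi(J)\ne0$ and
$-\Sigma(C)\subseteq\Sigma(J)$.
\end{lemma}
\begin{proof}
Let $\varepsilon(F)$ denote the coefficient of $X^0$ in $F\in\F_p[G]$. Choose a
maximal subsequence $J$ with $\varepsilon(\Pi(J))\ne0$; the empty subsequence
shows that one exists. Put $C=S\setminus J$. For a subsequence $P$ of $C$,
expanding the factors $X^g=1-(1-X^g)$ gives
$X^{\sigma(P)}=\sum_U(-1)^{|U|}\Pi(U)$, where $U$ runs over the subsequences of
$P$. By maximality,
$$
 \varepsilon\bigl(X^{\sigma(P)}\Pi(J)\bigr)
 =\sum_U(-1)^{|U|}\varepsilon(\Pi(JU))=\varepsilon(\Pi(J))\ne0.
$$
Thus $-\sigma(P)$ lies in the support of $\Pi(J)$, and so in $\Sigma(J)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(i)}]
Let $A$ be $w$-bad modulo a prime power $n$, and let $A=JC$ be the partition
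obtained by applying Lemma~\ref{lem:split} to $\overline A$. Then
$|J|\le r(n-1)$ by~\eqref{eq:olson}, and $|C|\le r(n-1)$ by
Corollary~\ref{cor:half}. Hence $|A|\le2r(n-1)$.
\end{proof}

\subsection{Covering subgroups and the proof of Theorem~\ref{thm:exact}(ii)}

For general $n$, we cover larger and larger subgroups of $G=\Z_n^r$ by
subsequence sums, keeping track of the number of terms used. Fix a factorization
$n=p_1\cdots p_\nu$ into primes, in an order to be chosen later, and put
$n_i=p_1\cdots p_i$ with $n_0=1$. For a finite group $Q$ with $nQ=0$, define
$$
 Q_i=n_iQ,\qquad
 \rho_i(Q)=\dim_{\F_{p_i}}(Q_{i-1}/Q_i),\qquad
 \kappa(Q)=\sum_{i=1}^\nu\rho_i(Q)\,n_{i-1}(p_i-1).
$$
Then $|Q|=\prod_ip_i^{\rho_i(Q)}$ and $\kappa(G)=r(n-1)$. We use two notions of a
short sequence that covers a subgroup.
\begin{itemize}
\item A sequence $J$ over $Q$ is \emph{economical} if $\Sigma(J)$ contains a
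nontrivial subgroup $K$ with $|J|\le\kappa(Q)-\kappa(Q/K)$.
\item For a prime $p$, a sequence $J$ is \emph{$p$-full} if, for some $k\ge1$,
the set $\Sigma(J)$ contains a subgroup isomorphic to $\Z_p^k$ and
$|J|\le k(p-1)$.
\end{itemize}

For a finite group $\Gamma$, let $L_p(\Gamma)$ be the largest length of a
sequence over $\Gamma\setminus p\Gamma$ that has no $p$-full subsequence and no
subsequence of at most $p$ terms with sum in $p\Gamma\setminus\{0\}$. Such a
sequence cannot have $p$ equal terms, so $L_p(\Gamma)$ is finite. It is zero if
$\Gamma=p\Gamma$. Finally, put
$$
 m_i=m_i(Q)=\prod_{j\le i,\ \rho_j(Q)>0}p_j
 \qquad\text{and}\qquad
 \ell(Q)=\sum_{i=1}^\nu m_{i-1}L_{p_i}(Q_{i-1}).
$$

\begin{lemma}\label{lem:economical}
A sequence $T$ over $Q\setminus\{0\}$ with no economical subsequence has length
at most $\ell(Q)$.
\end{lemma}
\begin{proof}
Call a subsequence of $T$ an \emph{$i$-block} if it has at most $m_i$ terms and
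its sum lies in $Q_i\setminus\{0\}$. The single terms are $0$-blocks, and there
are no $\nu$-blocks.

We first show that the sums of disjoint $(i-1)$-blocks never form a $p_i$-full
sequence. Otherwise, the union $J$ of these blocks has at most
$kn_{i-1}(p_i-1)$ terms, and $\Sigma(J)$ contains a subgroup
$K\cong\Z_{p_i}^k$ of $Q_{i-1}$. The integers
$\delta_j=\rho_j(Q)-\rho_j(Q/K)$ are nonnegative, they vanish for $j<i$, and
$\prod_jp_j^{\delta_j}=p_i^k$. So they sum to $k$, and $\delta_j>0$ only if
$j\ge i$ and $p_j=p_i$. Therefore
$\kappa(Q)-\kappa(Q/K)\ge kn_{i-1}(p_i-1)$, and $J$ is economical, a
contradiction.

Start with the partition of $T$ into $0$-blocks. For $i=1,\ldots,\nu$, pass from
a family of disjoint $(i-1)$-blocks to a family of disjoint $i$-blocks as
follows. Blocks with sum in $Q_i$ are already $i$-blocks. If there are other
blocks, then $\rho_i(Q)>0$ and $m_i=p_im_{i-1}$. As long as more than
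$L_{p_i}(Q_{i-1})$ of them remain, we can merge at most $p_i$ of them into an
$i$-block. We then discard those that are left, which removes at most
$m_{i-1}L_{p_i}(Q_{i-1})$ terms. After step $\nu$, every term has been
discarded. Hence $|T|\le\ell(Q)$.
\end{proof}

Given a sequence $A$ in $\Z^r$, we say that a subgroup $H$ of $G$ is
\emph{attained} if $A$ has a subsequence $J$ with
\begin{equation}\label{eq:attained}
 H\subseteq\Sigma(\overline J)
 \qquad\text{and}\qquad
 |J|+\kappa(G/H)\le r(n-1).
\end{equation}
The trivial subgroup is always attained, with $J$ empty.

\begin{lemma}\label{lem:maximal}
Let $A$ be a $w$-bad sequence in $\Z^r$ of length $2r(n-1)+1$. Let $H$ be maximal
among the attained subgroups, and put $Q=G/H$. Then there is a coset-free
sequence $C$ over $H$ with
$$
 \ell(Q)-\kappa(Q)\ge r(n-1)+1-|C|.
$$
\end{lemma}
\begin{proof}
Take $J$ as in~\eqref{eq:attained}, and write $\overline{A\setminus J}=CT$, where
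$C$ consists of the terms in $H$. Since
$-\Sigma(C)\subseteq H\subseteq\Sigma(\overline J)$, Corollary~\ref{cor:half}
shows that $C$ is coset-free.

Suppose that the image in $Q$ of a subsequence $J'$ of $T$ is economical, with
corresponding subgroup $H'/H$. Then $H'\subseteq\Sigma(\overline JJ')$ and
$|J|+|J'|+\kappa(G/H')\le r(n-1)$, contrary to the maximality of $H$. Hence
$|T|\le\ell(Q)$ by Lemma~\ref{lem:economical}. On the other hand,
$|C|+|T|=|A|-|J|\ge r(n-1)+1+\kappa(Q)$.
\end{proof}

To bound $L_p(\Gamma)$ in rank two, we need a result of Yang and Lei. For the
reader's convenience, we reproduce their group algebra argument
\cite[Section~4]{YL26}, together with a direct proof of the case of Peng's
nonvanishing theorem~\cite{P87} on which it rests. A \emph{line} means a
one-dimensional subspace.

\begin{lemma}[{\cite[Theorem~3.1]{YL26}}]\label{lem:yanglei}
Let $S$ be a sequence of $2p-1$ nonzero vectors in $\F_p^2$ with at most $p-1$
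terms on each line. Then $S$ has a subsequence $J$ with $|J|\le2p-2$ and
$\Sigma(J)=\F_p^2$.
\end{lemma}
\begin{proof}
Suppose that $S$ meets exactly $k$ lines, and form $T$ by deleting one term from
each of them. We claim that $\Pi(T)\ne0$. Write the group algebra as
$\F_p[x,y]/(x^p,y^p)$. Up to terms of higher degree, $\Pi(T)$ is the product $F$
of the linear forms $g_1x+g_2y$ over the terms $(g_1,g_2)$ of $T$. If
$\Pi(T)=0$, then $F=ax^p+by^p$ in $\F_p[x,y]$, where $a$ and $b$ are forms of
degree $d=p-1-k\ge0$.

Let $F_0$ be the quotient of $F$ by the product of its distinct linear factors,
so that $\deg F_0\ge2p-1-2k=2d+1$. With primes denoting derivatives in $x$, the
form $F_0$ divides $F$ and $F'$. It therefore divides
$$
 bF'-b'F=(a'b-ab')x^p\qquad\text{and}\qquad a'F-aF'=(a'b-ab')y^p.
$$
So $F_0$ divides $a'b-ab'$, which has smaller degree and must vanish. Since
$d<p$, the forms $a$ and $b$ are linearly dependent over $\F_p$. Then $F$ is
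divisible by the $p$th power of a linear form, which is impossible because no
line contains $p$ terms. This proves the claim.

Extend $T$ to a maximal subsequence $J$ of $S$ with $\Pi(J)\ne0$.
By~\eqref{eq:olson}, we have $|J|\le2p-2$, and in the case of equality
$\Pi(Jg)=0$ for all $g$. If $|J|<2p-2$, then $S\setminus J$ has two terms on
different lines, and $\Pi(Jg)=0$ for both of them. In either case,
\eqref{eq:invariant} gives $\Sigma(J)=\F_p^2$.
\end{proof}

\begin{lemma}\label{lem:leftover}
Let $\Gamma$ be a finite group of rank at most two, and let
$\rho=\dim_{\F_p}(\Gamma/p\Gamma)$. Then $L_p(\Gamma)\le2(p^\rho-1)$. If
$p\Gamma=0$, then $L_p(\Gamma)\le\rho(p-1)$.
\end{lemma}
\begin{proof}
By the Cauchy-Davenport theorem, the subsequence sums of any $p-1$ nonzero
elements of $\Z_p$ cover $\Z_p$. Together with Lemma~\ref{lem:yanglei}, this
shows that any $\rho(p-1)+1$ nonzero elements of $\Z_p^\rho$ contain a $p$-full
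subsequence. The second assertion follows.

Now consider more than $2(p^\rho-1)$ elements of $\Gamma\setminus p\Gamma$. Since
$\Gamma/p\Gamma$ has $(p^\rho-1)/(p-1)$ lines, some $2p-1$ of these elements have
their images on one line. If they are all killed by $p$, then they lie in a
subgroup isomorphic to $\Z_p^\rho$ and contain a $p$-full subsequence.
Otherwise, write them as $J_1J_2z$ with $|J_1|=|J_2|=p-1$ and $pz\ne0$. Both
$\Sigma(J_1)$ and $\Sigma(J_2)$ map onto the line. By Lemma~\ref{lem:loop},
applied to $\Gamma\to\Gamma/p\Gamma$ with $J=J_1$ and $C=J_2z$, some subsequence
of $J_1J_2z$ has its sum in $p\Gamma\setminus\{0\}$. Take a shortest one. If its
image split into two nonempty zero-sum parts, then one of the parts would give a
shorter example. So its image is a minimal zero-sum sequence over a group of
order $p$, and it has at most $p$ terms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(ii)}]
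Suppose that $A$ is a $w$-bad sequence in $\Z^2$ of length $4n-3$. Order the
primes so that $p_1\le\cdots\le p_\nu$, and take $H$, $Q$ and $C$ as in
Lemma~\ref{lem:maximal}. Write $Q\cong\Z_u\oplus\Z_v$ with $u\mid v\mid n$, and
abbreviate $\rho_i=\rho_i(Q)$. We estimate $\ell(Q)-\kappa(Q)$ in two ways.

Since $G/(H+uG)\cong Q/uQ$ has order $u^2=|G/uG|$, we have $H\subseteq uG$. Put
$b=n/u$ and $c=v/u$. Then $bH=0$, $|H|=b^2/c$ and $1\le c\le b$. If $b\ge2$, then
Theorem~\ref{thm:sums} and the concavity of the logarithm give
$$
 |C|\le(b-1)(2-\log_bc)\le2(b-1)-(c-1).
$$
The bound $|C|\le2b-c-1$ also holds for $b=1$, when $C$ is empty.
Lemma~\ref{lem:maximal} therefore yields
\begin{equation}\label{eq:from-below}
 \ell(Q)-\kappa(Q)\ge2n\Bigl(1-\frac1u\Bigr)+\frac vu\ge2v-\frac vu.
\end{equation}
In particular, $Q$ is nontrivial.

Let $I_1=\{i:\rho_i\ge1\}$ and $I_2=\{i:\rho_i=2\}$. Since $u\mid v$, we have
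$\rho_i(\Z_u)\le\rho_i(\Z_v)\le1$, and so $\prod_{i\in I_1}p_i=v$ and
$\prod_{i\in I_2}p_i=u$. Put $k=\max I_1$, so that $p_kQ_{k-1}=0$. By
Lemma~\ref{lem:leftover}, the difference $L_{p_i}(Q_{i-1})-\rho_i(p_i-1)$ is at
most $\rho_ip_i(p_i-1)$ for $i<k$, and at most $0$ for $i\ge k$. As
$m_{i-1}\le n_{i-1}$, it follows that
\begin{equation}\label{eq:from-above}
 \ell(Q)-\kappa(Q)\le\sum_{i<k}\rho_i\,m_{i-1}p_i(p_i-1).
\end{equation}
For $I\subseteq I_1\setminus\{k\}$ and $i\in I$, put
$P_i=\prod_{j\in I,\,j\ge i}p_j$. Then $v/P_i\ge m_{i-1}p_k\ge m_{i-1}p_i$, and a
telescoping sum gives
$$
 \sum_{i\in I}m_{i-1}p_i(p_i-1)\le\sum_{i\in I}\frac{v(p_i-1)}{P_i}
 =v-\frac{v}{\prod_{j\in I}p_j}.
$$
Apply this with $I=I_1\setminus\{k\}$ and with $I=I_2\setminus\{k\}$, and add
the results. The right side of~\eqref{eq:from-above} is then at most
$(v-1)+(v-v/u)$, which contradicts~\eqref{eq:from-below}.
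\end{proof}

\subsection{Short subsequences and the proof of Theorem~\ref{thm:exact}(iii)}

In higher rank, we need a bound for $L_p(\Gamma)$ that is linear in $p$. The
first lemma extracts what we need from the expansion argument of Alon and
Dubiner~\cite{AD95}; see also Zakharov~\cite{Z20}. We give the proof in full.

\begin{lemma}\label{lem:expansion}
For all integers $r,M\ge1$, there is a constant $c$ with the following property.
For every prime $p$, every sequence $S$ over $\F_p^r$ with $|S|\ge cp$ has
disjoint subsequences $J_1,J_2,E$, with all terms in one coset $a+W$ of a
subspace $W$, such that
\begin{enumerate}
\item[(i)] $|E|\ge Mp$ and $|J_1|=|J_2|=2k\le p-1$ for some integer $k\ge0$;
\item[(ii)] for $i=1,2$, each element of $ka+W$ is a sum of exactly $k$ terms of
$J_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $c_0=M$, $\theta_d=80(80d^2)^d$ and $c_d=(4\theta_d+2)c_{d-1}+2$. We show by
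induction on $d$ that the conclusion holds whenever $|S|\ge c_dp$ and $S$ lies in
a coset $a+W$ with $\dim W=d$. For $d=0$, take $k=0$ and $E=S$. Let $d\ge1$ and
$\theta=\theta_d$. By induction, we may assume that each affine hyperplane of
$a+W$ contains fewer than $c_{d-1}p$ terms. As $p$ parallel hyperplanes cover
$a+W$, this forces $p>4\theta$.

Let $S'$ be a subsequence with $|S'|\ge|S|-2p$, and fix a term $g'$ of $S'$. Let
$Y\subseteq W$ be nonempty with $|Y|\le p^d/2$. The function
$\lambda(w)=|(Y+w)\setminus Y|$ is subadditive on $W$. Let $\Lambda$ be the
maximum of $\lambda(g-g')$ over the terms $g$ of $S'$. We claim that
\begin{equation}\label{eq:growth}
 \Lambda\ge\frac{|Y|^{1-1/d}}{4d}
 \qquad\text{and}\qquad
 \Lambda\ge\frac{\theta|Y|}{8p}.
\end{equation}

Since $S'$ lies in no affine hyperplane, the differences $g-g'$ include a basis
of $W$. Put $h=\lceil(2|Y|)^{1/d}\rceil\le p$. There are $h^d\ge2|Y|$
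combinations $w$ of this basis with coefficients in $\{0,\ldots,h-1\}$. As
$\sum_{w\in W}|(Y+w)\cap Y|=|Y|^2$, one of them has $\lambda(w)\ge|Y|/2$. Thus
$|Y|/2\le d(h-1)\Lambda\le2d|Y|^{1/d}\Lambda$, which is the first inequality.

For the second, put $h=\lceil p/\theta\rceil$ and $w=j(g-g')$, where
$j\in\{0,\ldots,h-1\}$ and the term $g$ of $S'$ are uniform and independent. Let
$\chi=\exp(2\pi\sqrt{-1}\,\psi/p)$, where $\psi$ is a nonzero linear form on $W$.
At most $(2\theta+1)c_{d-1}p\le|S'|/2$ terms $g$ have
$\psi(g-g')\in\{-\theta,\ldots,\theta\}$. For every other term, the geometric sum
$\sum_{j<h}\chi(j(g-g'))$ has modulus at most $p/(2\theta)\le h/2$. Hence
$|\E\chi(w)|\le3/4$, and Parseval's identity gives
$$
 \E|(Y+w)\cap Y|\le\frac{|Y|^2}{p^d}
 +\frac34\Bigl(|Y|-\frac{|Y|^2}{p^d}\Bigr)\le\frac78|Y|.
$$
So $|Y|/8\le(h-1)\Lambda\le p\Lambda/\theta$, and \eqref{eq:growth} is proved.

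Start with $Y=\{0\}$. While $|Y|\le p^d/2$, choose two unused terms $g,g'$ with
$\lambda(g-g')=\Lambda$, and replace $Y$ by $Y+\{0,g-g'\}$.
By~\eqref{eq:growth}, each step increases $|Y|^{1/d}$ by at least $1/(8d^2)$ and
multiplies $|Y|$ by at least $1+\theta/(8p)$. The process stops within
$2\lceil p/10\rceil$ steps, since otherwise
$|Y|\ge(p/(80d^2))^d(1+\theta/80)>p^d$.

Run the process twice, on disjoint pairs. The two resulting sets have more than
$p^d/2$ elements each, so their sumset is $W$. At most
$4\lceil p/10\rceil\le k:=(p-1)/2$ pairs have been used. Add arbitrary unused
pairs to obtain exactly $k$ pairs, and let $J_1$ be their union. By choosing one
term from each pair, we obtain every sum in $ka+W$. Construct $J_2$ in the same
way from the remaining terms. Fewer than $2p$ terms are used in total, so
\eqref{eq:growth} applies at every step, and $E=S\setminus J_1J_2$ has at least
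$Mp$ terms.
\end{proof}

\begin{lemma}\label{lem:short}
For each $r\ge1$, there is a constant $\gamma_r$ such that the following hold for
every finite group $\Gamma$.
\begin{enumerate}
\item[(i)] Let $m\ge2$. Among any more than $\gamma_r(m-1)$ pairs
$(g_i,x_i)\in\Z_m^r\times\Gamma$ with $mx_i\ne0$, there are $m$ pairs with
$\sum g_i=0$ and $\sum x_i\ne0$.
\item[(ii)] If $\Gamma$ has rank at most $r$, then
$L_p(\Gamma)\le2\gamma_r(p-1)$ for every prime $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be given by Lemma~\ref{lem:expansion} for $M=\max(2,M_{r+1})$, with
$M_{r+1}$ as in~\eqref{eq:egz}. Put $\gamma_r=2c$, so that
$\gamma_r(p-1)\ge cp$.

(i) First let $m=p$ be prime, and suppose that $\sum x_i=0$ for every choice of
$p$ pairs with $\sum g_i=0$. Apply Lemma~\ref{lem:expansion} to the first
coordinates. For a subsequence $P$, write $g(P)$ and $x(P)$ for the two
coordinates of its sum. Let $z,z'$ be two terms of $E$, and let $B$ consist of
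$p-1-2k$ further terms of $E$. For $j\in\Z_p$, choose $k$-term subsequences $P_j$
of $J_1$ and $R_j$ of $J_2$ with
$$
 g(P_j)=ka+j\bigl(g(z)-g(z')\bigr)
 \qquad\text{and}\qquad g(R_j)=-g(P_jBz).
$$
Both right sides lie in $ka+W$, so this is possible. The subsequences $P_jR_jBz$
and $P_{j+1}R_jBz'$ have $p$ terms each, and their first coordinates sum to zero.
Hence $x(P_j)+x(z)=x(P_{j+1})+x(z')$, and summing over $j$ gives $px(z)=px(z')$.

Thus $px(z)$ has the same value $y\ne0$ for all terms $z$ of $E$. Fix a term
$z_0$ of $E$ and a homomorphism $\chi:\Gamma\to\mathbb R/\Z$ with $\chi(y)\ne0$.
The elements $\bigl(g(z),\chi(x(z)-x(z_0))\bigr)$ lie in a copy of $\Z_p^{r+1}$,
so by~\eqref{eq:egz} some $p$ of them sum to zero. The corresponding subsequence
$P$ has $g(P)=0$ and $\chi(x(P))=\chi(y)\ne0$, a contradiction.

Now let $m=pm'$ with $p$ prime and $m'\ge2$, and argue by induction on $m$. Apply
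the prime case repeatedly to the pairs $(g_i\bmod p,\,m'x_i)$, until at most
$\gamma_r(p-1)$ pairs remain. This produces more than
$\gamma_r(m-p)/p=\gamma_r(m'-1)$ disjoint $p$-term subsequences $P$, each with
$g(P)\in p\Z_m^r\cong\Z_{m'}^r$ and $m'x(P)\ne0$. By induction, the union of some
$m'$ of them has the required properties.

(ii) Consider a sequence as in the definition of $L_p(\Gamma)$. Since
$\Gamma/p\Gamma$ embeds in $\Z_p^r$, part (i) shows that at most $\gamma_r(p-1)$
of its terms $x$ have $px\ne0$. The other terms are nonzero elements of a
subgroup that embeds in $\F_p^r$. Suppose that there are at least $cp$ of them,
and apply Lemma~\ref{lem:expansion}. If $W=0$, then any $p-1$ terms of $E$ are
$p$-full. If $W\ne0$ and $a\in W$, then $J_1$ is $p$-full. If $W\ne0$ and
$a\notin W$, then $J_1$ together with $p-1$ terms of $E$ is $p$-full, since it has
at most $2(p-1)$ terms and its subsequence sums cover $W+\langle a\rangle$. Each
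case is excluded, so $L_p(\Gamma)\le\gamma_r(p-1)+cp\le2\gamma_r(p-1)$.
\end{proof}

We also need a supplement to Theorem~\ref{thm:exact}(i) for sequences of nearly
maximal length.

\begin{lemma}\label{lem:near}
Let $A$ be a sequence in $\Z^r$ that is $w$-bad modulo a prime power $q$, with
$|A|>2r(q-1)-(q-1)/\log_2q$. Then $A$ has a subsequence of at most $r(q-1)$ terms
whose subsequence sums cover $\Z_q^r$.
\end{lemma}
\begin{proof}
Let $S$ be the reduction of $A$ modulo $q$, and write $S=JC$ as in
Lemma~\ref{lem:split}. By Corollary~\ref{cor:half}, $C$ is coset-free. Extend $J$
to a maximal subsequence $J'$ of $S$ with $\Pi(J')\ne0$, and put
$C'=S\setminus J'$. By~\eqref{eq:olson}, we have $|J'|\le r(q-1)$, and hence
$|C'|>(q-1)(r-1/\log_2q)$. Since $C'$ is a subsequence of $C$,
Theorem~\ref{thm:sums} gives $|\Sigma(C')|>q^r/2$. The terms of $C'$ therefore
generate $\Z_q^r$, and $\Sigma(J')=\Z_q^r$ by~\eqref{eq:invariant}.
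\end{proof}

The next proof begins by splitting off the largest prime power dividing $n$, as
in Girard's asymptotic estimate for the Davenport constant~\cite{G18}. The
passage from $A$ to a sequence of blocks follows the proof of
\cite[Theorem~1.2(ii)]{LLSZ26}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exact}(iii)}]
Write $n=tq$, where $q$ is the largest prime power dividing $n$. By part (i), we
may assume that $t\ge2$. Since $n$ divides $q!$, we can choose $N_r$ so that
$n\ge N_r$ implies
\begin{equation}\label{eq:large}
 q\ge2\gamma_r(1+\log_2q).
\end{equation}
Order the primes so that $t=n_j$ for some $j$. Then $\kappa(G/tG)=r(t-1)$.
Suppose that $A$ is a $w$-bad sequence in $\Z^r$ of length $2r(n-1)+1$.

We first show that $tG$ is attained. Regard each term of $A$ that is zero modulo
$t$ as a block. From the other terms, use Lemma~\ref{lem:short}(i) with $m=t$ and
$\Gamma=\Z_{t^2}^r$ to remove $t$-term blocks whose sums are zero modulo $t$ but
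not modulo $t^2$, until at most $\gamma_r(t-1)$ terms remain. No block has sum
zero modulo $n$: for the first kind this is admissibility, and for the second
kind it follows from $w$-badness and $t^2\mid n^2$. So the vectors $\sigma(B)/t$,
where $B$ runs over the blocks, form an admissible sequence modulo $q$. This
sequence is $w$-bad modulo $q$, because a union of blocks with sum zero modulo
$tq$ has sum zero modulo $t^2q^2$. By~\eqref{eq:large}, its length is at least
$$
 \frac{2r(n-1)+1-\gamma_r(t-1)}{t}>2r(q-1)-\gamma_r
 \ge2r(q-1)-\frac{q-1}{\log_2q}.
$$
Lemma~\ref{lem:near} gives at most $r(q-1)$ blocks whose union $J$ satisfies
$tG\subseteq\Sigma(\overline J)$. As $|J|\le r(n-t)$, the subgroup $tG$ is
attained.

Choose a maximal attained subgroup $H$ containing $tG$, and take $Q$ and $C$ as
in Lemma~\ref{lem:maximal}. Put $m=m_\nu(Q)$. Then $|Q|\ge m$, and $m\le t$
because $tQ=0$. Theorem~\ref{thm:sums} gives
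$|C|\le(n-1)\log_n|H|\le(n-1)(r-\log_nm)$. By Lemmas~\ref{lem:maximal}
and~\ref{lem:short}(ii),
\begin{equation}\label{eq:final}
 1+(n-1)\log_nm\le\ell(Q)
 \le2\gamma_r\sum_{i:\,\rho_i(Q)>0}m_{i-1}(p_i-1)=2\gamma_r(m-1).
\end{equation}
In particular, $m\ge2$. Since $(x-1)/\ln x$ is increasing for $x>1$ and
$n\ge mq$, we also have
$$
 (n-1)\log_nm\ge\frac{(mq-1)\ln m}{\ln(mq)}
 \ge\frac{q(m-1)}{1+\log_2q}\ge2\gamma_r(m-1).
$$
This contradicts~\eqref{eq:final}.
\end{proof}

\begin{remark}
We have not answered \cite[Question~3.1]{LLSZ26} in full. For each $r\ge3$, it
remains open for the finitely many $n<N_r$ that are not prime powers. Any lift
to $\Z^r$ of a sequence over $\Z_n^r$ with no nonempty zero-sum subsequence is
$w$-bad, so $D(\Z_n^r)\le w_r(n)$. A positive answer in all cases would
therefore replace $16/5$ by $2$ in~\eqref{eq:wang}.
\end{remark}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

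For arbitrary $r$ and $n$, we replace Lemma~\ref{lem:split} by a counting
argument. A family $\mathcal F$ of sets \emph{shatters} a set $I$ if every subset
of $I$ has the form $F\cap I$ with $F\in\mathcal F$.

\begin{lemma}[Sauer~\cite{Sa72}, Shelah~\cite{Sh72}]\label{lem:sauer}
If a family $\mathcal F$ of subsets of an $N$-element set shatters no set with
more than $b$ elements, then $|\mathcal F|\le\sum_{k=0}^b\binom Nk$.
\end{lemma}

The following count is also known \cite{O69,CCQWZ11}, and we recall its short
proof.

\begin{lemma}\label{lem:count}
Let $d=D(\Z_n^r)-1$, and let $S$ be a sequence over $\Z_n^r$. Each
$g\in\Sigma(S)$ is the sum of at least $2^{|S|-d}$ subsequences of $S$.
\end{lemma}
\begin{proof}
We use induction on $|S|$, the case $|S|\le d$ being trivial. Let $|S|>d$, and
let $P$ be a subsequence with sum $g$. After the signs of the terms of $P$ are
changed, $S$ has a nonempty zero-sum subsequence $Z$. The symmetric difference of
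the index sets of $P$ and $Z$ gives a second subsequence of $S$ with sum $g$. For
a term $z$ of $S$ with index in $Z$, both $g$ and $g-z$ thus belong to
$\Sigma(S\setminus z)$. Apply the induction hypothesis to each of them and add
the two counts.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:uniform}}]
Let $A$ be $w$-bad of length $N$, and put $d=D(\Z_n^r)-1$ and $b=r(n-1)$. Let
$\mathcal F$ be the family of index sets of the subsequences of $A$ with sum zero
modulo $n$. If $\mathcal F$ shatters the index set of $C$, where $A=JC$, then
$-\Sigma(\overline C)\subseteq\Sigma(\overline J)$, and so $|C|\le b$ by
Corollary~\ref{cor:half}. Lemmas~\ref{lem:sauer} and~\ref{lem:count} give
$$
 2^{N-d}\le|\mathcal F|\le\sum_{k=0}^b\binom Nk
 \le\sum_{k=0}^N7^{b-k}\binom Nk=7^b\Bigl(\frac87\Bigr)^N.
$$
Thus $(7/4)^N\le2^d7^b$. Since $2^4<(7/4)^5$ and $7^2<(7/4)^7$, we get
$N\le\frac54d+\frac72b$. This proves the first inequality in~\eqref{eq:uniform},
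and the second follows from~\eqref{eq:wang}.

If $n\ge6$, then \eqref{eq:uniform} gives $w_r(n)<9r(n-1)$. The same bound holds
for $n\le5$ by Theorem~\ref{thm:exact}(i). The lower bound in~\eqref{eq:egz} now
gives $w_r(n)/s(\Z_n^r)<9r/2^r$, which is less than $1$ for $r\ge6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fixed}}]
Let $\mathbf a_1\cdots\mathbf a_N$ be admissible with $N>\gamma_r(n-1)$, where
$\gamma_r$ is the integer constructed in Lemma~\ref{lem:short}. Put
$g_i=\mathbf a_i\bmod n$ and $x_i=\mathbf a_i\bmod n^2$. Admissibility says that
$nx_i\ne0$ in $\Gamma=\Z_{n^2}^r$. Lemma~\ref{lem:short}(i) with $m=n$ gives an
$n$-term subsequence satisfying~\eqref{eq:required}. Hence
$s_r(n)\le\gamma_r(n-1)+1$.

The induction in the proof of Lemma~\ref{lem:short}(i) preserves the constant
and uses the prime case only for the primes dividing $m$. For the second
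assertion, it therefore suffices to prove the case $m=2$ with $2^{r+1}$ in place
of $\gamma_r$. We argue as in the proof of \cite[Theorem~1.2(ii)]{LLSZ26}. Among
more than $2^{r+1}$ pairs, three have the same first coordinate. If their second
coordinates are $x,y,z$, then $(x+y)+(x+z)-(y+z)=2x\ne0$. So one of $x+y$, $x+z$
and $y+z$ is nonzero, as required.
\end{proof}

\end{document}
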